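\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\MT}{\mathrm{M.T.}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Eisenstein series on geodesic segments]{A short proof of the equidistribution of Eisenstein series on geodesic segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Young's asymptotic formula for the mean square of $E(z,1/2+iT)$ on a vertical geodesic segment, uniformly in the position of the geodesic. The main point is that all but $O(\log\log T)$ dyadic blocks of the Fourier expansion are negligible on the segment. This comes down to summing geometric series and applying van der Corput's derivative test. The argument also lowers the exponent of $\log T$ in the error term from $\frac{35}{36}$ to $\frac{8}{3\pi}$.
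\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and earlier work}
Let $E_T(z)=E(z,1/2+iT)$ be the Eisenstein series for $SL_2(\mathbb Z)$. Luo and Sarnak \cite{LS} proved that $|E_T|^2$ equidistributes on the modular surface, with density $\frac3\pi\log(1/4+T^2)$. To ask the same question on a vertical geodesic, fix a smooth real-valued function $\psi$ supported on $[\alpha,\beta]\subset(0,\infty)$, and put
\[
I_\psi(x,T)=\int_0^\infty\psi^2(y)\,|E_T(x+iy)|^2\,\frac{dy}{y}.
\]
Young evaluated this integral asymptotically, first for $x=0$ \cite{Y16} and then for all real $x$ \cite[Theorem 1.1]{Y18}. Less is known for Maass cusp forms. Ghosh, Reznikov and Sarnak \cite{GRS} gave upper and lower bounds on the imaginary axis, and Sun and Zhang \cite{SZ2} recently obtained an asymptotic there under the generalized Lindel\"of hypothesis.

Most of the proof in \cite{Y18} is spent on the Fourier coefficients with $n=o(T)$, which do not affect the main term. They are handled by a spectral solution of a shifted divisor problem, by four separate applications of Poisson summation (three of them followed by stationary phase), and by a further argument for $n$ near $T^{1/2}$. The main term is found with the fourth moment bound of Jutila and Motohashi for Dirichlet $L$-functions. The purpose of this paper is to prove the theorem without these steps.

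\subsection{The asymptotic formula}
Given $Q\ge1$, Dirichlet's theorem lets us write
\begin{equation}\label{eq:dir}
2x=\frac aq+\theta,\qquad (a,q)=1,\quad 1\le q\le Q,\quad |q\theta|\le Q^{-1}.
\end{equation}
Let $\tau(n)=\sum_{ab=n}(a/b)^{iT}$, a real multiplicative function. Let $\rho_q(n)=\mu(\frac{q}{(q,n)})/\varphi(\frac{q}{(q,n)})$, which is the average of $e(an/q)$ over the reduced residues $a$ modulo $q$. As in \cite{Y18}, set
\begin{equation}\label{eq:Bq}
B_q(s,T)=\prod_{p^\nu\|q}\frac{\sum_{j\ge0}\tau(p^j)^2\rho_{p^\nu}(p^j)p^{-js}}{\sum_{j\ge0}\tau(p^j)^2p^{-js}}.
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\delta,\eps>0$. Let $x\in\mr$ and $T^\delta\ll Q\ll T^{1-\delta}$, and suppose \eqref{eq:dir} holds. Then, as $T\to\infty$ and uniformly in $x$,
\begin{equation}\label{eq:main}
I_\psi(x,T)=\frac3\pi\log(1/4+T^2)\int_0^\infty\psi^2(y)\Big[1+B_q(1,T)J_0\Big(\frac{\theta T}{y}\Big)\Big]\frac{dy}{y}+O\big((\log T)^{\frac{8}{3\pi}+\eps}\big).
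\end{equation}
\end{theorem}

Young's theorem is the same statement with $Q\ll T^{1/3-\delta}$, and with $\frac{35}{36}=0.972\ldots$ in place of $\frac8{3\pi}=0.848\ldots$. Taking $\psi$ real loses nothing, since every test function is a linear combination of squares of real ones.

\subsection{Overview}\label{sec:overview}
We write $\MT$ for the main term in \eqref{eq:main}, and put
\[
L=\log T,\quad Z=|\zeta(1+2iT)|,\quad k(v)=\sqrt{\cosh\pi T}\,K_{iT}(2\pi v),\quad c_n=4Z^{-1}\tau(n)\cos(2\pi nx).
\]
Recall that $Z^{-1}\ll L$. Let $N_0$ be the least power of $2$ with $N_0\ge T/\alpha$. Since $|K_{iT}(u)|\le K_0(u)\ll e^{-u}$ for $u\ge1$, the Fourier expansion of $E_T$ may be cut off at $N_0$. Thus, for a constant $\omega_T$ of modulus one,
\begin{equation}\label{eq:fourier}
\omega_T\,y^{-1/2}E_T(x+iy)=\sum_{n\le N_0}c_nk(ny)+O(1)\qquad(\alpha\le y\le\beta).
\end{equation}
Throughout, $N$ runs over the dyadic numbers $\frac12,1,2,\dots,\frac12N_0$. Define
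\begin{gather*}
f_N(y)=\sum_{N<n\le2N}c_nk(ny),\qquad \|f\|_\psi^2=\int_0^\infty\psi^2(y)|f(y)|^2\,dy,\\
\kappa(m,n)=\int_0^\infty\psi^2(y)k(my)k(ny)\,dy.
\end{gather*}
We will see in Lemma \ref{lem:kernel} that $\kappa(m,n)\ll T^{-1}$, with decay once $|m^2-n^2|$ exceeds $T$. The theorem rests on three propositions. The first says that the diagonal gives the main term.

\begin{proposition}\label{prop:diag}
Under the hypotheses of Theorem \ref{thm:main}, we have $\MT\ll L$ and
\[
\sum_{n\le N_0}c_n^2\,\kappa(n,n)=\MT+O(L^{2/3+\eps}).
\]
\end{proposition}

The second is a sieve bound for the off-diagonal terms attached to one block.

\begin{proposition}\label{prop:off}
If $N\ge T^{1/3}$, then
\[
\sum_{N<n\le2N}\ \sum_{1\le m<n}|c_mc_n\kappa(m,n)|\ll L^{\frac8{3\pi}+\eps}.
\]
\end{proposition}

There are about $L$ blocks, so this bound cannot be summed over all of them. The third proposition shows that it is needed for very few.

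\begin{proposition}\label{prop:blocks}
For each $x$ and $T$ there is a set $\cE$ of $O(\log L)$ dyadic numbers $N\ge T^{1/3}$, containing every $N>TL^{-10}$, such that $\|f_N\|_\psi\ll L^{-1}$ for all $N\notin\cE$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f=\sum_{N\in\cE}f_N$. By \eqref{eq:fourier}, Proposition \ref{prop:blocks} and the triangle inequality,
\begin{equation}\label{eq:triangle}
I_\psi(x,T)^{1/2}=\|f\|_\psi+O(1).
\end{equation}
Now expand $\|f\|_\psi^2$. Its diagonal differs from the sum in Proposition \ref{prop:diag} only by terms with $n\le2TL^{-10}$, and these total $\ll Z^{-2}T^{-1}\sum_{n\le 2TL^{-10}}d(n)^2\ll1$. Its off-diagonal is bounded by applying Proposition \ref{prop:off} to each $N\in\cE$. Hence $\|f\|_\psi^2=\MT+O(L^{8/(3\pi)+\eps})$. This is $O(L)$, so squaring \eqref{eq:triangle} adds an error $O(L^{1/2})$.
\end{proof}

Proposition \ref{prop:blocks} takes the place of \cite[Sections 4--6]{Y18}. To explain it, put $H=T/N$. The norm $\|f_N\|_\psi$ is controlled by the mean square of
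\begin{equation}\label{eq:S}
S(\xi)=\sum_{N<n\le2N}\tau(n)n^{-iT}e(n\xi)=\sum_{N<ab\le2N}b^{-2iT}e(ab\xi)
\end{equation}
over the two arcs $\xi\mp x\asymp1/H$. We cut this sum once, at $b=N^{1/2}H^{1/4}$. Below the cut, $b^2$ is smaller than $T$ by a power of $H$. It is then enough to sum the geometric series in $a$, unless the arc is close to a fraction with small denominator, and that happens for only $O(1)$ values of $N$. Above the cut, $a^2$ is smaller than $N$ by a power of $H$. Opening the square then leads to sums of $(1+h/n)^{2iT}$ over progressions of length $\gg H^{1/2}$, with a phase of size at most $H^2$. Van der Corput's test saves a power of $H$ in such a sum, however $H$ compares with $T$.

\subsection{Remarks on the sources of the argument}
Several ideas are Young's \cite{Y18}: bounding the off-diagonal by a sieve, following Holowinsky \cite{Ho}; the residue calculation that produces $B_q$; opening $\tau(n)$ and rewriting the phase $(b_1/b_2)^{2iT}$ in terms of $(1+h/n)^{2iT}$; and the observation that a given fraction affects boundedly many dyadic scales. The new steps are the reduction to \eqref{eq:S} with a single cut, the use of the sieve on the few blocks where that reduction fails, and the removal of Dirichlet characters from the main term.

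Working directly with $\kappa(m,n)$ is in the spirit of \cite{GRS,SZ1,SZ2}. In particular, Sun and Zhang use its decay in $|m^2-n^2|/T$, and they use \eqref{eq:debye} below for small $n$. The Mellin transform of $K_{iT}^2$ is used as in \cite{LS}. Lemma \ref{lem:small} is Vinogradov's classical estimate for linear sums, and the first step of Lemma \ref{lem:large} is the one behind Gallagher's lemma \cite{Ga}. No result of \cite{Y16} or \cite{Y18} is used.

\section{Notation and initial developments}

\subsection{Notation}
We take $T$ large. Implied constants may depend on $\psi$, $\delta$, $\eps$ and the constants in the range of $Q$, but never on $x$. The value of $\eps$ may change from line to line. We write $d(n)$ for the divisor function, $\|\xi\|$ for the distance from $\xi$ to $\mathbb Z$, and $\widehat V(\xi)=\int V(t)e(-\xi t)\,dt$. Note that $|\tau(n)|\le d(n)$. Ramanujan's identity reads
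\begin{equation}\label{eq:ram}
\mathcal Z(s):=\sum_{n\ge1}\frac{\tau(n)^2}{n^s}=\frac{\zeta(s)^2\zeta(s-2iT)\zeta(s+2iT)}{\zeta(2s)}.
\end{equation}

\subsection{Standard tools}
We quote the following results.

\smallskip
\emph{The zeta function.} Weyl's bound and convexity give $\zeta(s)\ll|s|^{1/10}$ for $\re s\ge3/4$, $|s-1|\gg1$ \cite[Chapter V]{Ti}. For $t\asymp T$, the Vinogradov--Korobov zero-free region gives $\zeta(1+it)^{\pm1}\ll L$ and $\frac{\zeta'}{\zeta}(1+it)\ll L^{2/3+\eps}$, as well as
\begin{equation}\label{eq:primes}
\sum_{p\le P}p^{-1-it}=\log\zeta(1+it)+O(1)\qquad\big(\exp(L^{2/3+\eps})\le P\le T\big).
\end{equation}
See \cite[Corollary 8.28, Theorem 8.29]{IK} and \cite[Lemma 2.1]{GS}.

\smallskip
\emph{The sieve.} If $g$ is multiplicative with $0\le g(n)\le d(n)$, then for $X\ge2$ and $U>0$,
\begin{equation}\label{eq:sieve}
\sum_{X<n\le2X}\ \sum_{\substack{m\ge1\\0<n-m\le U}}g(m)g(n)\ll UX\prod_{p\le X}\Big(1+\frac{g(p)-1}{p}\Big)^2,
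\end{equation}
with an absolute constant. This is a special case of \cite[Lemma 2.3(iv)]{MRT}, a consequence of Henriot's sharpening \cite{He} of Holowinsky's bound.

\smallskip
\emph{The Bessel function.} Let $\phi(z)=\log(1+\sqrt{1-z^2})-\sqrt{1-z^2}$. Uniformly for $0<z\le1/2$,
\begin{equation}\label{eq:debye}
k\Big(\frac{Tz}{2\pi}\Big)=\sqrt{\frac\pi T}\,(1-z^2)^{-1/4}\cos\Big(T\phi(z)-T\log z-\frac\pi4\Big)+O(T^{-3/2}).
\end{equation}
See \cite{Ba} or \cite[Proposition A.1]{AD}.

\smallskip
\emph{Van der Corput's test.} If $j\ge2$ and $g$ is a smooth real function with $|g^{(j)}|\asymp\Lambda$ on an interval $I$ with $1\le|I|\le M$, then
\begin{equation}\label{eq:vdc}
\sum_{n\in I}e(g(n))\ll M\Lambda^{\eta}+M^{1-2^{2-j}}\Lambda^{-\eta},\qquad\eta=(2^j-2)^{-1}.
\end{equation}
See \cite[Theorems 5.9, 5.11, 5.13]{Ti}.

\smallskip
The next two lemmas will each be used twice. The first places no condition on $g'$, so it is insensitive to linear phases.

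\begin{lemma}\label{lem:vdc}
Let $1\le F\le M^5$. Suppose $g$ is smooth and real on an interval $I$ of length at most $M$, with $|g^{(j)}|\asymp FM^{-j}$ for $2\le j\le6$. Then $\sum_{n\in I}e(g(n))\ll MF^{-\sigma}$, where $\sigma=1/620$.
\end{lemma}

\begin{proof}
We may assume $|I|\ge1$. If $F\le M^{1/2}$, then \eqref{eq:vdc} with $j=2$ gives $O(MF^{-1/2})$. Otherwise choose $2\le j\le6$ with $M^{-3/2}<FM^{-j}\le M^{-1/2}$. As $2^{2-j}\ge2\eta$, both terms in \eqref{eq:vdc} are at most $M^{1-\eta/2}\le M^{1-1/124}\le MF^{-\sigma}$.
\end{proof}

\begin{lemma}\label{lem:linear}
If $B\ge1$, $(r,s)=1$ and $|\xi-r/s|\le1/(2sB)$, then
\[
\sum_{b\le B,\ s\nmid b}\|b\xi\|^{-1}\ll(B+s)\log2s.
\]
\end{lemma}

\begin{proof}
For these $b$ we have $\|b\xi\|\ge\frac12\|br/s\|$. Hence any $s$ consecutive values of $b$ contribute $O(s\log2s)$.
\end{proof}

\subsection{The Bessel kernel}
Define
\[
G(t)=\frac\pi2\int_{2\pi ty<1}\frac{\psi^2(y)\,dy}{\sqrt{1-(2\pi ty)^2}}\qquad(t\ge0).
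\]
This function is plainly smooth near $0$, and for $t>0$ it equals $\frac1{4t}\int_0^{\pi/2}\psi^2(\frac{\sin u}{2\pi t})\,du$. So $G$ is smooth on $[0,\infty)$, and it vanishes for $t\ge1/(2\pi\alpha)$.

\begin{lemma}\label{lem:kernel}
For $1\le m,n\le N_0$ we have
\begin{align}
\kappa(n,n)&=T^{-1}G(n/T)+O\big((nT)^{-1}\big),\label{eq:kdiag}\\
\kappa(m,n)&\ll T^{-1}\big(1+|m^2-n^2|/T\big)^{-2}.\label{eq:koff}
\end{align}
\end{lemma}

\begin{proof}
Let $k_0(v)=\frac\pi2(T^2-4\pi^2v^2)^{-1/2}$ for $2\pi v<T$, and $k_0(v)=0$ otherwise. Then $\int\psi^2(y)k_0(ny)\,dy=T^{-1}G(n/T)$. By \cite[6.576.4]{GR}, the beta integral and the duplication formula,
\[
\int_0^\infty(k^2-k_0)(v)\,v^{s-1}dv=\frac{\Gamma(s/2)^2}{8\pi^s\Gamma(s)}\Big[\cosh(\pi T)\,\Gamma(\tfrac s2+iT)\Gamma(\tfrac s2-iT)-\pi T^{s-1}\Big].
\]
On $\re s=1$ the first factor is bounded, and the bracket is $O(|s|^2/T)$. For $|s|\le T^{1/2}$ this is Stirling's formula. For larger $s$ it holds because both terms have modulus at most $\pi$, by $|\Gamma(\frac12+iu)|^2=\pi/\cosh\pi u$. Writing $\psi^2(y)=\int\Psi(t)y^{it}\,dt$ with $\Psi$ a Schwartz function, we conclude that $\int\psi^2(y)(k^2-k_0)(ny)\,dy\ll(nT)^{-1}$ for every $n\ge1$. This is \eqref{eq:kdiag}.

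Now put $u=k(my)$, $v=k(ny)$ and $w=uv$. Apply \eqref{eq:kdiag} with a test function equal to $1$ on $[\alpha,\beta]$. By Cauchy's inequality, $\int_\alpha^\beta|w|\,dy\ll T^{-1}$, so $\kappa(m,n)\ll T^{-1}$. With
\[
D=y\frac d{dy},\qquad P=2\pi^2(m^2+n^2)y^2-T^2,\qquad\lambda=2\pi^2(m^2-n^2),
\]
Bessel's equation says that $D^2u=(P+\lambda y^2)u$ and $D^2v=(P-\lambda y^2)v$. For $W=vDu-uDv$, these give
\[
DW=2\lambda y^2w,\qquad D^3w=2D(Pw)+2PDw-2\lambda y^2W.
\]
Eliminating $W$, we find
\[
4\lambda^2w=y^{-2}D\Big(y^{-2}\big[2D(Pw)+2PDw-D^3w\big]\Big).
\]
Integrate against $\psi^2$, and remove all derivatives from $w$ by parts. Since $P$ and its derivatives are $O(T^2)$ on $[\alpha,\beta]$, we get $\lambda^2\kappa(m,n)\ll T^2\int_\alpha^\beta|w|\,dy\ll T$. This proves \eqref{eq:koff}.
\end{proof}

\section{Extracting the main term}

\subsection{The off-diagonal terms}
Here we prove Proposition \ref{prop:off}. Let $H=T/N$. For the pairs in question, \eqref{eq:koff} gives $\kappa(m,n)\ll T^{-1}(1+(n-m)/H)^{-2}$. We apply \eqref{eq:sieve} with $g=|\tau|$ and $U=H,2H,4H,\dots$. As $HN=T$ and $\log N\asymp L$, the sum to be estimated is
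\[
\ll Z^{-2}\exp\Big(\sum_{p\le T}\frac{2|\tau(p)|-2}{p}\Big)\ll\exp\Big(\sum_{p\le T}\frac{2|\tau(p)|-\tau(p)^2}{p}\Big).
\]
The second step uses \eqref{eq:primes} and $\tau(p)^2-2=2\re p^{-2iT}$.

The last numerator is $u(T\log p)$, where $u(\vartheta)=4|\cos\vartheta|-4\cos^2\vartheta$. This function is at most $1$ and has mean $\frac8\pi-2$. Let $P=\exp(L^{2/3+\eps})$. The primes $p\le P$ contribute at most $(\frac23+\eps)\log L+O(1)$. For $P<p\le T$, we majorize $u$ by a fixed trigonometric polynomial with constant term $\frac8\pi-2+\eps$. Each nonconstant term contributes $O(1)$, as one sees by subtracting \eqref{eq:primes} at $P$ from \eqref{eq:primes} at $T$. So these primes contribute at most $\frac13(\frac8\pi-2+\eps)\log L+O(1)$. Since $\frac23+\frac13(\frac8\pi-2)=\frac8{3\pi}$, the proposition follows.

\subsection{The diagonal terms}
Put
\[
\Sigma(\xi)=\sum_{n\ge1}\tau(n)^2e(n\xi)G(n/T),\qquad \widetilde G_\theta(s)=\int_0^\infty G(t)e(\theta Tt)t^{s-1}dt\quad(\re s>0).
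\]
We first bound $B_q(s,T)$ for $\re s\ge3/4$. Each denominator in \eqref{eq:Bq} is an Euler factor of \eqref{eq:ram}, so it is $\gg1$. Each numerator is $O(\nu^2p^{-3\nu/4})$, because $\rho_{p^\nu}(p^j)$ equals $0$, $-1/(p-1)$ or $1$ according as $j<\nu-1$, $j=\nu-1$ or $j\ge\nu$. Hence $B_q(s,T)$ is holomorphic in this region, and
\begin{equation}\label{eq:Bbound}
B_q(s,T)\ll q^{-1/2}\qquad(\re s\ge3/4).
\end{equation}
In particular $\MT\ll L$.

\begin{lemma}\label{lem:Sigma}
Under the hypotheses of Theorem \ref{thm:main},
\[
\Sigma(a/q+\theta)=\frac{Z^2T}{\zeta(2)}\Big(B_q(1,T)\,\widetilde G_\theta(1)\,L+O(L^{2/3+\eps})\Big).
\]
\end{lemma}

This implies Proposition \ref{prop:diag}. Indeed, \eqref{eq:kdiag} shows that
\[
\sum_{n\le N_0}c_n^2\,\kappa(n,n)=\frac{8}{Z^2T}\re\big(\Sigma(0)+\Sigma(2x)\big)+O(1).
\]
We apply the lemma to both terms, taking $q=1$ and $\theta=0$ in the first. The formula $\int_0^1(1-u^2)^{-1/2}\cos(vu)\,du=\frac\pi2J_0(v)$ gives
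\[
\re\widetilde G_\theta(1)=\frac\pi8\int_0^\infty\psi^2(y)J_0\Big(\frac{\theta T}y\Big)\frac{dy}y,
\]
and finally $\pi L/\zeta(2)=\frac3\pi\log(1/4+T^2)+O(1)$.

\subsection{Proof of Lemma \ref{lem:Sigma}}
\emph{The choice of $Q$ does not matter.} By \eqref{eq:Bbound} and an integration by parts, $B_q(1,T)\widetilde G_\theta(1)\ll q^{-1/2}(1+|\theta|T)^{-1}$. Thus the main term in the lemma is absorbed by the error unless $q\le L^2$ and $|\theta|\le L/T$. In that case, any approximation $a'/q'+\theta'$ to the same number, with an admissible parameter $Q'$, satisfies
\[
|aq'-a'q|\le qq'(|\theta|+|\theta'|)\le L^3Q'/T+L^2/Q'<1.
\]
So two admissible approximations either coincide or both have negligible main terms. We may therefore take $Q=T^{99/100}$, and then $|\theta|T\le T^{1/100}$.

\smallskip
\emph{The numerator $a$ does not matter.} Fix $q$ and $\theta$, and let $\xi=a/q+\theta$ with $(a,q)=1$. By \eqref{eq:ram}, for $X\ll T$ we have
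\[
\sum_{n\le X}\tau(n)^2e(n\xi)=\sum_{n=d^2n_1n_2n_3n_4\le X}\mu(d)(n_3/n_4)^{2iT}e(n\xi).
\]
We claim that this is a quantity independent of $a$, plus $O(T^{1-\sigma/2})$.

Summing over $d$ first, the terms with every $n_i\le T^{1/5}$ number $O(T^{1/2+4/10})$. In the remaining terms, let $i$ be the least index with $n_i>T^{1/5}$, and fix all the other variables. Then $r=n/n_i\ll T^{4/5}$ is fixed, each value of $r$ arises $O(T^\eps)$ times, and $n_i$ runs over the interval $(T^{1/5},X/r]$.

If $i=3$ or $4$, we split this interval dyadically and use Lemma \ref{lem:vdc} with $F=T$. The sum over $n_i$ is $O(T^{1-\sigma}/r)$, for a total of $O(T^{1-\sigma+\eps})$. If $i=1$ or $2$, the sum over $n_i$ is a geometric series with ratio $e(r\xi)$. When $q\mid r$, it does not depend on $a$. When $q\nmid r$, it is $O(\|r\xi\|^{-1})$, and Lemma \ref{lem:linear} bounds the total by $O((T^{4/5}+q)T^\eps)$. This proves the claim.

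By partial summation the claim also holds for $\Sigma(\xi)$. We may thus replace $\Sigma(\xi)$ by its average over $a$, which gives
\begin{equation}\label{eq:avg}
\Sigma(a/q+\theta)=\sum_{n\ge1}\tau(n)^2\rho_q(n)e(n\theta)G(n/T)+O(T^{1-\sigma/2}).
\end{equation}

\smallskip
\emph{Evaluation of the residue.} Since $\rho_q(n)=\prod_{p^\nu\|q}\rho_{p^\nu}(n)$, the Dirichlet series with coefficients $\tau(n)^2\rho_q(n)$ is $\mathcal Z(s)B_q(s,T)$. Hence the sum in \eqref{eq:avg} equals
\[
\frac1{2\pi i}\int_{(2)}\mathcal Z(s)B_q(s,T)\widetilde G_\theta(s)T^s\,ds.
\]
For $3/4\le\re s\le2$ we have $\widetilde G_\theta(s)\ll\min(1,T^{1/50}|s|^{-2})$, on integrating by parts twice. Move the contour to $\re s=3/4$, where $\mathcal Z(s)\ll T^{1/5}|s|^{2/5}$. The new integral is $O(T^{97/100})$, and the residues at $1\pm2iT$ are $O(1)$. The residue at the double pole $s=1$ is the derivative there of
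\[
T^s\cdot\zeta(s+2iT)\zeta(s-2iT)\cdot\frac{(s-1)^2\zeta(s)^2}{\zeta(2s)}B_q(s,T)\widetilde G_\theta(s).
\]
Differentiating the first of these three factors gives the main term of the lemma. The third factor is holomorphic and bounded on $|s-1|\le1/4$, so its derivative at $1$ is bounded. As $\frac{\zeta'}\zeta(1\pm2iT)\ll L^{2/3+\eps}$, differentiating the second or third factor gives $O(Z^2TL^{2/3+\eps})$. This also absorbs the earlier errors, since $Z\gg L^{-1}$. \qed

\section{The remaining sizes of $N$}

\subsection{Statement of results}
It remains to prove Proposition \ref{prop:blocks}. Let $A=7/\sigma$. In the three lemmas below we assume
\begin{equation}\label{eq:medium}
T^{1/2}L^A\le N\le TL^{-A},
\end{equation}
and we put $H=T/N$ and $B=N^{1/2}H^{1/4}$. Thus $L^A\le H\le NL^{-2A}$. Split \eqref{eq:S} as $S=S_1+S_2$, where $S_1$ contains the terms with $b\le B$ and $S_2$ those with $b>B$.

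\begin{lemma}[Reduction to short arcs]\label{lem:arcs}
There is a constant $C=C(\alpha,\beta)\ge2$ such that, with $\cI=[\frac1{CH},\frac CH]$,
\[
Z^2\|f_N\|_\psi^2\ll\frac1N\sum_\pm\int_{\pm x+\cI}|S(\xi)|^2\,d\xi+\frac{L^2H}N.
\]
\end{lemma}

\begin{lemma}[Small $b$]\label{lem:small}
Let $R\ge1$, and suppose that no fraction $r/s$ with $1\le s\le R$ satisfies
\begin{equation}\label{eq:near}
\frac1{2CH}\le\Big|x-\frac rs\Big|\le\frac{2C}H.
\end{equation}
Then $\int_{\pm x+\cI}|S_1(\xi)|^2\,d\xi\ll NL^3(H^{-1/2}+H/N+1/R)$.
\end{lemma}

\begin{lemma}[Large $b$]\label{lem:large}
For any interval $J$ of length $O(1/H)$, we have $\int_J|S_2(\xi)|^2\,d\xi\ll NL^3H^{-\sigma}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
Take $R=L^7$. Let $\cE$ consist of
\begin{itemize}
\item[(i)] the $N>TL^{-A}$;
\item[(ii)] the $N$ with $T^{1/2}L^{-A}\le N<T^{1/2}L^A$;
\item[(iii)] the $N$ in the range \eqref{eq:medium} for which some $r/s$ with $s\le R$ satisfies \eqref{eq:near}.
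\end{itemize}
The first two classes have $O(\log L)$ members. A fraction arising in (iii) lies within $2CL^{-A}$ of $x$, whereas distinct fractions with denominators at most $R$ are at least $L^{-14}$ apart. So at most one fraction arises, and by \eqref{eq:near} it determines $H$ up to a factor $4C^2$. The third class therefore has $O(1)$ members.

Let $N\notin\cE$. If $N<T^{1/2}L^{-A}$, then the triangle inequality and $\kappa(n,n)\ll T^{-1}$ give $\|f_N\|_\psi\ll Z^{-1}T^{-1/2}NL\ll L^{-1}$. Otherwise the three lemmas apply, and they give $Z^2\|f_N\|_\psi^2\ll L^{-4}$. This suffices, as $Z^{-1}\ll L$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:arcs}}
Fix a smooth function $w$ supported on $[1/2,3]$ and equal to $1$ on $[1,2]$. For $\alpha\le y\le\beta$, set
\[
V_y(t)=w(t/N)(1-z^2)^{-1/4}e^{iT\phi(z)},\qquad z=2\pi ty/T.
\]
On the support of $V_y$ we have $z\asymp1/H$, and
\begin{equation}\label{eq:phiprime}
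z\phi'(z)=1-\sqrt{1-z^2},\qquad\text{so that}\qquad\phi'(z)\asymp1/H.
\end{equation}
By \eqref{eq:debye}, for $N<n\le2N$ we have $k(ny)=\sqrt{\pi/T}\,\re\big(\omega(y)n^{-iT}V_y(n)\big)+O(T^{-3/2})$, where $|\omega(y)|=1$. Since the $c_n$ are real, Fourier inversion gives
\begin{equation}\label{eq:inv}
Z\,T^{1/2}|f_N(y)|\ll\sum_\pm\Big|\int_\mr S(\xi\pm x)\widehat{V_y}(\xi)\,d\xi\Big|+L.
\end{equation}

Consider the integral defining $\widehat{V_y}(\xi)$, in the variable $t/N$. Its phase has first derivative $2\pi N(y\phi'(z)-\xi)$ and higher derivatives $O(T/H^2)=O(N/H)$. By \eqref{eq:phiprime} we can choose $C$ so that $\frac2{CH}\le y\phi'(z)\le\frac C{2H}$ throughout. For $\xi\notin\cI$, the first derivative is then $\gg N/H+N|\xi|$ in absolute value, and two integrations by parts give $\widehat{V_y}(\xi)\ll N(N/H+N|\xi|)^{-2}$. Since $S\ll NL$, these $\xi$ contribute $O(HL)$ to \eqref{eq:inv}.

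The integral over $\cI$ equals $\int g(t)V_y(t)\,dt$, where $g(t)=\int_\cI S(\xi\pm x)e(-\xi t)\,d\xi$ does not depend on $y$. By \eqref{eq:phiprime}, the phase of $V_y(t_1)\overline{V_y(t_2)}$ has $y$-derivative
\[
\frac{t_1^2-t_2^2}T\cdot\frac{4\pi^2y}{\sqrt{1-z_1^2}+\sqrt{1-z_2^2}},\qquad z_i=2\pi t_iy/T.
\]
The second factor is $\asymp1$ and has bounded derivatives. Integrating by parts twice, we get
\[
\int\psi^2(y)V_y(t_1)\overline{V_y(t_2)}\,dy\ll(1+|t_1-t_2|/H)^{-2}.
\]
The inequality $2|g(t_1)g(t_2)|\le|g(t_1)|^2+|g(t_2)|^2$ and Plancherel's theorem now show that
\[
\int\psi^2(y)\Big|\int g(t)V_y(t)\,dt\Big|^2dy\ll H\int|g(t)|^2\,dt=H\int_\cI|S(\xi\pm x)|^2\,d\xi.
\]
Inserting both estimates into \eqref{eq:inv} and dividing by $T=NH$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:small}}
Given $\xi\in\pm x+\cI$, use Dirichlet's theorem to write $\xi=r/s+\eta$ with $(r,s)=1$, $s\le2B$ and $|\eta|\le1/(2sB)$. If $s\mid b$ and $b\le B$, then $\|b\xi\|=b|\eta|$. Summing the geometric series in $a$, and using Lemma \ref{lem:linear} for the other $b$, we obtain
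\[
S_1(\xi)\ll\sum_{b\le B}\min\Big(\frac Nb,\frac1{\|b\xi\|}\Big)\ll BL+\frac Ls\min\Big(N,\frac1{|\eta|}\Big).
\]
If $|\eta|\ge1/(2CH)$, the last term is $O(HL)$. If not, then $\pm r/s$ satisfies \eqref{eq:near}. This forces $s>R$, and it leaves $O(1+s/H)$ choices of $r$ for each $s$. Since $\int_\mr\min(N,|\eta|^{-1})^2\,d\eta=4N$, it follows that
\[
\int_{\pm x+\cI}|S_1(\xi)|^2\,d\xi\ll\frac{(B^2+H^2)L^2}H+NL^2\sum_{R<s\le2B}\frac{1+s/H}{s^2}.
\]
As $B^2=NH^{1/2}$, this gives the stated bound. \qed

\subsection{Proof of Lemma \ref{lem:large}}
Write $S_2(\xi)=\sum_nu_ne(n\xi)$, where $u_n=0$ unless $N<n\le2N$, in which case
\[
u_n=\sum_{a\mid n,\ a<n/B}(a/n)^{2iT}.
\]
The indicator function of $J$ is majorized by a sum of $O(1)$ translates of $(\frac{\sin\pi H\xi}{\pi H\xi})^2$. The Fourier transform of this kernel is bounded by $1/H$ and supported on $[-H,H]$. Hence
\begin{equation}\label{eq:fejer}
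\int_J|S_2(\xi)|^2\,d\xi\ll\frac1H\sum_{0\le h\le H}\Big|\sum_nu_n\overline{u_{n+h}}\Big|.
\end{equation}
The term $h=0$ contributes $O(NL^3/H)$, because $|u_n|\le d(n)$. For $1\le h\le H$,
\[
\Big|\sum_nu_n\overline{u_{n+h}}\Big|\le\sum_{a_1,a_2\le2N/B}\Big|\sum_{\substack{n\in I\\a_1\mid n,\ a_2\mid n+h}}\Big(1+\frac hn\Big)^{2iT}\Big|,
\]
where $I\subset(N,2N]$ is an interval depending on $a_1$, $a_2$ and $h$.

The two divisibility conditions are either incompatible, or say that $n=n_0+\ell m$ with $\ell=\operatorname{lcm}(a_1,a_2)$. In the latter case $m$ runs over an interval of length at most
\[
M:=N/\ell\ge B^2/(4N)=\tfrac14H^{1/2}.
\]
Since $h\le N$, the phase $g(m)=\frac T\pi\log(1+h/n)$ satisfies
\[
|g^{(j)}(m)|=\frac T\pi(j-1)!\,\ell^j\big(n^{-j}-(n+h)^{-j}\big)\asymp hH\,M^{-j}\qquad(2\le j\le6).
\]
Also $H\le hH\le H^2\le M^5$, because $H$ is large. Lemma \ref{lem:vdc} with $F=hH$ therefore bounds the sum over $n$ by $O(N\ell^{-1}H^{-\sigma})$. Finally, $\sum_{a_1,a_2\le2N}\operatorname{lcm}(a_1,a_2)^{-1}\ll L^3$. So the inner sum in \eqref{eq:fejer} is $O(NL^3H^{-\sigma})$ for each $h\ge1$. This proves the lemma, and completes the proof of Theorem \ref{thm:main}. \qed

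\end{document}
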